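# A Berry–Esseen theorem for the pseudolikelihood estimator in spin glasses at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee proved that the maximum pseudolikelihood estimator of the inverse temperature is $\sqrt N$-consistent when the interaction matrix has bounded operator norm and the free energy is positive. He asked for central limit theorems and for a multiparameter version. Under exactly his hypotheses, we prove that the studentized estimator is asymptotically standard normal, with the optimal error $N^{-1/2}$, even at critical temperatures. The main step is to show that the variance of the score cannot degenerate. We also prove a multiparameter consistency theorem for spin glasses, with up to $cN$ parameters.

## 1. Introduction

Let $J$ be a real symmetric $N\times N$ matrix with zero diagonal. We observe one sample $\sigma\in\{-1,1\}^N$ from
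$$\mathbb P_\beta(\sigma)=2^{-N}\exp\big(\tfrac\beta2\sigma^\top J\sigma-N\psi(\beta)\big),\qquad\beta>0 .$$
Put $m=J\sigma$. The pseudolikelihood score and the maximum pseudolikelihood estimator (MPLE) are
$$S_b(\sigma)=\sum_i m_i\big(\sigma_i-\tanh(bm_i)\big),\qquad \hat\beta=\inf\{b\ge0:S_b=0\}.$$
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Chatterjee [1, Theorem 1.1] proved that $\hat\beta-\beta=O_P(N^{-1/2})$ if, for fixed $M,a>0$,
$$\beta\|J\|\le M,\qquad \psi(\beta)\ge a. \tag{H}$$
These conditions hold at every $\beta>0$ in the Sherrington–Kirkpatrick (SK) model, and in the Hopfield model with a number of patterns proportional to $N$. In [1, §1.6] he asked for a multiparameter theorem and for central limit theorems. He also raised the possibility of non-Gaussian limits at critical temperatures.

### Previous results

*Rates.* Bhattacharya and Mukherjee [3] obtained rates of consistency when $\psi(\beta)\to0$. Dagan, Daskalakis, Dikkala and Kandiros [4] estimate a linear combination of $p$ known matrices with Frobenius error $O(\sqrt{p\log N})$. They assume *bounded row sums*, meaning $\max_i\sum_j|J_{ij}|=O(1)$. This excludes the SK and Hopfield models, whose row sums have order $\sqrt N$. The many-sample results of [7] allow bounded operator norm instead, but then require a modified log-Sobolev inequality.

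*Temperature and external field.* Joint $\sqrt N$-consistency for these two parameters was studied by Ghosal and Mukherjee [5] for nonnegative matrices with bounded row sums. Chen, Sen and Wu [6] proved it for spin glasses under a Hessian condition, which they verify for independent random couplings.

*Limit laws.* Limit laws for estimators of $\beta$ are known for lattice fields [8], dense regular graphs [9] and subcritical inhomogeneous random graphs [10]. The most general result I know is Deb's studentized central limit theorem [11]. For Ising models it requires bounded row sums. It also assumes that the random variance is bounded away from zero, and it gives no rate. To my knowledge, no limit law for $\hat\beta$ was known in the SK model.

### New results

Let $\partial_if=\frac12(f|_{\sigma_i=1}-f|_{\sigma_i=-1})$. Define
$$Q_b=\sum_i m_i^2\operatorname{sech}^2(bm_i),\qquad \Gamma_b=\sum_i m_i\operatorname{sech}^2(bm_i)\,\partial_iS_b,$$
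$$\hat s=\frac{\sqrt{\Gamma_{\hat\beta}}}{Q_{\hat\beta}},\qquad T=\frac{\hat\beta-\beta}{\hat s}.$$
We set $\hat s=T=0$ unless $\hat\beta<\infty$ and $\Gamma_{\hat\beta}>0$. The standard error $\hat s$ is of the type used in [8, 11]. Given $\hat\beta$, it is computed from the data in $O(N^2)$ operations. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *There are $c,C>0$, depending only on $M$ and $a$, such that (H) implies*
$$\sup_{x\in\mathbb R}\big|\mathbb P_\beta(T\le x)-\Phi(x)\big|\le\frac C{\sqrt N},\qquad \mathbb P_\beta\big(c\beta\le\sqrt N\,\hat s\le C\beta\big)\ge1-\frac C{\sqrt N}.$$

This contains Chatterjee's theorem, shows that his rate is exact, and gives confidence intervals that are valid uniformly over (H).

The error $N^{-1/2}$ is optimal. If $J$ is the adjacency matrix of a perfect matching, then $\Gamma_b=2Q_b=2N\operatorname{sech}^2b$. So $T$ is a function of a binomial variable and has an atom of mass at least of order $N^{-1/2}$. The condition on $\psi$ cannot simply be dropped [1, §1.7].

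**Corollary 2.** *Fix $\beta>0$, let $N\to\infty$, and let $Z$ be standard normal.*

1. *Under (H), every subsequential limit of $\sqrt N(\hat\beta-\beta)$ has the form $sZ$, where $s\in[c\beta,C\beta]$ is independent of $Z$.*
2. *In the SK model with $0<\beta\le1$, including the critical point $\beta=1$, for almost every disorder,*
$$\sqrt N(\hat\beta-\beta)\Rightarrow\mathcal N\left(0,\ \beta^2\,\frac{2-\mathbb E[\tanh X+X\operatorname{sech}^2X]}{\mathbb E[X^2\operatorname{sech}^2X]}\right),\qquad X\sim\mathcal N(\beta^2,\beta^2).$$
3. *There are models satisfying (H), with two coexisting phases, for which no subsequential limit is Gaussian.*

Thus, under (H), a random variance is the only possible source of a non-Gaussian limit. Mixture limits were found earlier in a bipartite example in [11].

For several parameters, let $\theta=(\beta,\gamma)\in\mathbb R^{p_1}\times\mathbb R^{p_2}$ and $p=p_1+p_2$. Let $J(\beta)$, symmetric with zero diagonal, and $h(\gamma)\in\mathbb R^N$ be known linear functions of their arguments. Consider
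$$\mathbb P_\theta(\sigma)\propto\exp\big(\tfrac12\sigma^\top J(\beta)\sigma+h(\gamma)^\top\sigma\big).$$

**Theorem 3.** *Suppose that for all unit vectors $\beta$ and $\gamma$,*
$$\|J(\beta)\|\le M,\quad\|J(\beta)\|_F\ge a\sqrt N,\quad\|h(\gamma)\|_2\le M\sqrt N,\quad\|h(\gamma)\|_1\ge aN.$$
*There are $c,C>0$, depending only on $M,a$, with the following property. If $\|\theta\|_2\le M$, $t\ge0$ and $p+t\le cN$, then with probability at least $1-Ce^{-t}$ the MPLE $\hat\theta$ exists, is unique, and satisfies*
$$\|\hat\theta-\theta\|_2\le C\sqrt{(p+t)/N}.$$

In particular, temperature and field are jointly estimable for *every* matrix with $\|J\|=O(1)$ and $\|J\|_F^2\asymp N$, including the Hopfield matrix. Compared with [4], Theorem 3 removes the row-sum condition and the logarithm, but it requires a Frobenius lower bound. Some nondegeneracy is needed, since joint estimation is impossible in the Curie–Weiss model [5].

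The constants in Theorem 1 come from a compactness argument and are not explicit. Theorem 1 applies to the SK model with $\beta>1$, but we do not identify the limit of $N\hat s^2$ there.

## 2. Preliminaries

Constants $c,C$ depend only on $M,a$ and on any subscripts shown. Replacing $J$ by $\beta J$ divides $\beta,\hat\beta,\hat s$ by $\beta$. So in proving Theorem 1 **we take $\beta=1$**.

Write $\nabla f=(\partial_if)_i$ and $\partial_I=\prod_{i\in I}\partial_i$. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. The function $\partial_if$ does not depend on $\sigma_i$, and
$$f(\sigma^i)=f-2\sigma_i\partial_if,\qquad\partial_i(fg)=f\,\partial_ig+g(\sigma^i)\,\partial_if. \tag{1}$$

### 2.1 General tools

In this subsection we allow an external field $h$ with $\|h\|_2\le M\sqrt N$, and $m=J\sigma+h$. Put $\xi_i=\sigma_i-\tanh m_i$ and $w_i=\operatorname{sech}^2m_i$. Given the other spins, $\sigma_i$ has mean $\tanh m_i$ and variance $w_i$. Every function $F$ is affine in $\sigma_i$. Hence, if each $u_i$ is a function not depending on $\sigma_i$,
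$$\mathbb E\Big[F\sum_iu_i\xi_i\Big]=\mathbb E\sum_iw_iu_i\,\partial_iF. \tag{2}$$

**Lemma 4** (after [2]). *If $X=\sum_iu_i\xi_i$ is as in (2) and $\|u\|_2\|\nabla X\|_2\le B$ everywhere, then $\mathbb Ee^{tX}\le e^{Bt^2}$ for all real $t$.*

*Proof.* Both conditional probabilities of $\sigma_i$ are at least $w_i/4$, and $|e^x-e^y|\le\frac12|x-y|(e^x+e^y)$. Therefore
$$w_i|\partial_ie^{tX}|\le2|t|\,|\partial_iX|\ \mathbb E\big[e^{tX}\mid(\sigma_j)_{j\ne i}\big].$$
By (2), $|\frac d{dt}\mathbb Ee^{tX}|\le2B|t|\,\mathbb Ee^{tX}$. Now integrate. ∎

The next lemma is the Hubbard–Stratonovich decomposition, as used in [12].

**Lemma 5.** *There is an auxiliary random vector $Y$ given which the spins are independent, with means $\tanh y_i$ and variances $\omega_i=\operatorname{sech}^2y_i$. Here $y$ is a function of $Y$, and $\mathbb P(\|y\|_2>C\sqrt N)\le e^{-cN}$.*

*Proof.* Let $A=J+MI\succeq0$ and $Y=A^{1/2}\sigma+\zeta$, where $\zeta$ is an independent standard Gaussian vector. By Bayes' formula, $\mathbb P(\sigma\mid Y)\propto e^{y^\top\sigma}$ with $y=h+A^{1/2}Y$. The norm bound holds whenever $\|\zeta\|_2\le2\sqrt N$. ∎

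Finally, let $f_j$ be functions with $|f_j'|,|f_j''|\le C$. Taylor's formula gives
$$\partial_i[f_j(m_j)]=J_{ij}f_j'(m_j)+O(J_{ij}^2),\qquad\text{and hence}\qquad\big\|\big(\partial_i[f_j(m_j)]\big)_{ij}\big\|\le C. \tag{3}$$
The norm bound follows because $(J_{ij}^2)$ has row and column sums at most $M^2$.

### 2.2 The score

From now until Section 7, $h=0$. Write $S,Q,\Gamma$ for $S_1,Q_1,\Gamma_1$. Put $\phi(y)=y\tanh y$, $v(y)=y\operatorname{sech}^2y$ and $v_i=v(m_i)$. Then
$$S=\sigma^\top J\sigma-\sum_j\phi(m_j),\qquad\Gamma=\sum_iv_i\,\partial_iS.$$
Since $\cosh^2y\ge1+y^2$, we have $|v|\le\frac12$, $|\phi'|\le\frac32$ and $|\phi''|\le2$.

Let $U_i$ be independent and uniform on $[-1,1]$. For $|I|=k\ge1$,
$$\partial_I\phi(m_j)=\Big(\prod_{i\in I}J_{ij}\Big)\,\mathbb E_U\,\phi^{(k)}\Big(m_j+\sum_{i\in I}J_{ij}(U_i-\sigma_i)\Big). \tag{4}$$
The function $\phi''$ is Schwartz, so $\phi''(y)=\int e^{\mathrm i\lambda y}\rho(\lambda)\,d\lambda$ with $\rho$ Schwartz. Set $B_{ij}(\lambda)=J_{ij}\mathbb E_Ue^{\mathrm i\lambda J_{ij}(U_i-\sigma_i)}$. For $k\ge2$, (4) becomes
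$$\partial_I\phi(m_j)=\int(\mathrm i\lambda)^{k-2}\rho(\lambda)\,e^{\mathrm i\lambda m_j}\prod_{i\in I}B_{ij}(\lambda)\,d\lambda. \tag{5}$$
We have $|B_{ij}|\le|J_{ij}|$ and $|B_{ij}-J_{ij}|\le|\lambda|J_{ij}^2$, so $\|B(\lambda)\|\le C(1+|\lambda|)$.

If a complex matrix $V$ has columns $z_j$ with $\|z_j\|_2\le M$, then
$$\Big\|\sum_j\alpha_jz_j^{\otimes k}\Big\|_2\le M^{k-1}\|V\|\,\|\alpha\|_2. \tag{6}$$
To see this, fix the last $k-1$ indices, apply the operator norm bound in the first index, and sum the squares.

**Lemma 6.** *The following hold at every configuration.*

(a) *$\|\nabla S\|_2+\|\nabla Q\|_2\le C\sqrt N$ and $\|(\partial_i\partial_jS)_{ij}\|\le C$.*

(b) *For each $i$ and each $k\ge2$, $\sum_{I\ni i,\,|I|=k}(\partial_IS)^2\le C_k$.*

(c) *Let $q_j=f_{\sigma_j}(m_j)$, where $|f_\pm(0)|,|f_\pm'|,|f_\pm''|\le C$. Then the vector $\big(\sum_{j\ne i}\partial_i(q_j\partial_jS)\big)_i$ has Euclidean norm at most $C\sqrt N$. In particular $\|\nabla\Gamma\|_2\le C\sqrt N$.*

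*Proof.* (a) The gradient bounds follow from (3) and $\nabla(\sigma^\top J\sigma)=2m$. By (5), the Hessian is $2J$ minus the off-diagonal part of $\int\rho\,B\operatorname{diag}(e^{\mathrm i\lambda m_j})B^\top d\lambda$. Deleting the diagonal at most doubles the norm.

(b) In (5), apply (6) at order $k-1$ with $V=B$ and $\alpha_j=e^{\mathrm i\lambda m_j}B_{ij}$, and integrate. The quadratic part of $S$ contributes only a row of $2J$, when $k=2$.

(c) By (1),
$$\partial_i(q_j\partial_jS)=q_j\,\partial_i\partial_jS+(\partial_jS)(\partial_iq_j)-2\sigma_i(\partial_i\partial_jS)(\partial_iq_j).$$
Sum over $j\neq i$. By (a) and (3), each of the first two terms gives a bounded matrix applied to a vector of norm $O(\sqrt N)$. The third gives $O(1)$ for each $i$, by Cauchy–Schwarz. For $\Gamma$, take $q_j=v_j$; the term $j=i$ then vanishes. ∎

Consequently $|S|,Q,|\Gamma|\le CN$, and Lemma 4 gives
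$$\mathbb P(|S|\ge t)\le2e^{-ct^2/N}. \tag{7}$$

Let $\mathcal G=\{\sigma^\top J\sigma\ge aN\}$. Directly from the formula for $\mathbb P$,
$$\mathbb P(\mathcal G^c)\le e^{aN/2-N\psi(1)}\le e^{-aN/2}.$$
On $\mathcal G$ we have $\sum|m_i|\ge aN$ and $\sum m_i^2\le M^2N$. The sites with $|m_i|<a/4$ contribute at most $aN/4$ to the first sum, and so do the sites with $|m_i|>4M^2/a$. Thus
$$\#\{i:\ a/4\le|m_i|\le4M^2/a\}\ge cN\qquad\text{on }\mathcal G. \tag{8}$$

## 3. The score is never flat

By (2), $\mathbb ES^2=\mathbb E\Gamma$. We need to show that $\Gamma\ge cN$ with high probability. However, $\Gamma$ is not a sum of squares, and the Cramér–Rao bound is too weak where the specific heat diverges. We use the following deterministic statement instead.

**Proposition 7.** *There are an integer $K\ge 2$ and $\varepsilon>0$, depending only on $M,a$, such that every $\sigma\in\mathcal G$ with $|S(\sigma)|\le\varepsilon N$ satisfies*
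$$\sum_i|\partial_iS(\sigma)|+\sum_{2\le|I|\le K}\big(\partial_IS(\sigma)\big)^2\ge\varepsilon N.$$

The proof shows that flatness forces $\|J\|_F^2=o(N)$, and then treats that case directly. Small entries of $J$ are controlled through the poles of $\phi$, and large entries through the inequality $\sup|\phi'|<2$.

**Lemma 8.** *For each $n$, let $\alpha^{(n)},y^{(n)}$ be real vectors of the same finite length, with $\sup_n\|\alpha^{(n)}\|_2<\infty$. Suppose there are $\delta,L>0$ such that, for each $n$, some $j$ has $|\alpha_j^{(n)}|\ge\delta$ and $|y_j^{(n)}|\le L$. Then for some $k\ge3$,*
$$\sum_j(\alpha_j^{(n)})^k\,\phi^{(k)}(y_j^{(n)})\not\to0 .$$

*Proof.* Suppose all these sums tend to zero. Since $\phi$ is even, replacing $(\alpha_j,y_j)$ by $(-\alpha_j,-y_j)$ changes nothing. We may therefore take $\alpha^{(n)}$ nonnegative, nonincreasing and padded with zeros. Then $\alpha_j^{(n)}=O(j^{-1/2})$ uniformly in $n$.

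Along a subsequence, $\alpha_j^{(n)}\to\alpha_j$ and $y_j^{(n)}\to y_j\in[-\infty,\infty]$ for every $j$. The set $P=\{j:\alpha_j>0,\ |y_j|<\infty\}$ is nonempty. For $k\ge3$, $\phi^{(k)}$ is bounded and vanishes at infinity. Dominated convergence gives $\sum_{j\in P}\alpha_j^k\phi^{(k)}(y_j)=0$.

Let $\alpha_*=\alpha_{j_*}=\max_{j\in P}\alpha_j$, and put
$$F(z)=\sum_{j\in P}\alpha_j^3\,\phi'''(y_j+\alpha_jz).$$
The function $\phi'''$ has poles exactly at $\mathrm i\pi(\mathbb Z+\frac12)$, and it is bounded on each strip $|\operatorname{Im}z|\le b<\pi/2$. Only finitely many terms have $\alpha_j=\alpha_*$, and the other $\alpha_j$ are bounded away from $\alpha_*$. So $F$ is meromorphic on a strip of half-width greater than $\pi/(2\alpha_*)$. All its Taylor coefficients at $0$ vanish, so $F\equiv0$.

The terms that are singular at $z=(\mathrm i\pi/2-y_{j_*})/\alpha_*$ are exactly those with $(\alpha_j,y_j)=(\alpha_*,y_{j_*})$. These terms are identical, so their poles cannot cancel. This is a contradiction. ∎

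*Proof of Proposition 7.* Suppose the proposition fails with $K=n$ and $\varepsilon=1/n$ for every $n\geq 2$. We obtain a sequence of triples $(N,J,\sigma)$ with $\sigma\in\mathcal G$ such that, at $\sigma$ and as $n\to\infty$,
$$S=o(N),\qquad\sum_i|\partial_iS|=o(N),\qquad\sum_{|I|=k}(\partial_IS)^2=o(N)\quad\text{for each }k\ge2. \tag{9}$$
Write $\operatorname{av}x_i=\limsup_nN^{-1}\sum_ix_i$. For $0<\eta\le1$, define
$$D_i(\eta)=\{j:|J_{ij}|\ge\eta\},\qquad\ell_i(\eta)=\sum_{j\in D_i(\eta)}|J_{ij}|,\qquad r_i(\eta)=\Big(\sum_{j\notin D_i(\eta)}J_{ij}^2\Big)^{1/2}.$$
Then $|D_i(\eta)|\le M^2/\eta^2$, $\ell_i(\eta)\le M^2/\eta$ and $r_i(\eta)\le M$.

**Step 1: $\operatorname{av}r_i(\eta)\to0$ as $\eta\to0$.**

For $k\ge3$, let $\mathcal T_k$ be the tensor $(\partial_{i_1}\cdots\partial_{i_k}S(\sigma))$. It vanishes on repeated indices. Let $z$ be a real vector with $\|z\|_2\le M$ and $\|z\|_\infty\le\eta$, and let $\alpha=Jz$. We claim that
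$$\Big|\langle\mathcal T_k,z^{\otimes k}\rangle+\sum_j\alpha_j^k\phi^{(k)}(m_j)\Big|\le C_k\eta. \tag{10}$$
Let $\Sigma_j$ be the sum of $\prod_{t=1}^kz_{i_t}B_{i_tj}$ over ordered tuples of distinct indices. By (5), it suffices to prove
$$\sum_j|\Sigma_j-\alpha_j^k|\le C_k\eta(1+|\lambda|)^3.$$

Put $p_s(j)=\sum_i(z_iB_{ij})^s$. As vectors in $j$, we have $\|p_1\|_\infty\le C$ and $\|p_1\|_2\le C(1+|\lambda|)$. For $s\ge2$,
$$\|p_s\|_\infty\le C_s\eta^s,\qquad\|p_s\|_1\le C_s\eta^{s-2},\qquad\text{and so}\qquad\|p_s\|_2\le C_s\eta.$$
By Newton's identities, $\Sigma_j-p_1(j)^k$ is a fixed linear combination of monomials $p_{s_1}(j)\cdots p_{s_r}(j)$ with $s_1+\dots+s_r=k$ and $s_1\ge2$.

If $r=1$, the monomial has $\ell^1$ norm at most $C_k\eta$, because $k\ge3$. If $r\ge2$, bound the first two factors in $\ell^2$ and the others in $\ell^\infty$. This gives $\ell^1$ norm at most $C_k\eta(1+|\lambda|)$.

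Finally, $\|p_1-\alpha\|_\infty\le M^2|\lambda|\eta$. Since $k-1\ge2$,
$$\sum_j|p_1(j)^k-\alpha_j^k|\le kM^2|\lambda|\eta\sum_j\big(|p_1(j)|^{k-1}+|\alpha_j|^{k-1}\big)\le C_k\eta(1+|\lambda|)^3.$$
This proves (10).

Now let $z_i$ be the $i$th column of $V=(J_{jl}\mathbf 1\{|J_{jl}|<\eta\})_{jl}$. We have $\|V\|\le M+M^2/\eta$. By (9) and the dual form of (6), for fixed $\eta$ and $k$,
$$\operatorname{av}\,\langle\mathcal T_k,z_i^{\otimes k}\rangle^2=0 .$$

Suppose Step 1 is false. Since $r_i$ is monotone in $\eta$, there is $\delta>0$ such that, for every $\eta$ and infinitely many $n$, at least $\delta N$ sites have $r_i(\eta)\ge\delta$. Choose $L$ with $M^2/L^2\le\delta/2$, so that at most $\delta N/2$ sites have $|m_i|>L$.

For each integer $q\ge3$, take $\eta=1/q$. We can then find an $n$ and a site $i$ with
$$r_i(\eta)\ge\delta,\qquad|m_i|\le L,\qquad|\langle\mathcal T_k,z_i^{\otimes k}\rangle|\le1/q\quad(3\le k\le q).$$
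The vector $\alpha=Jz_i$ has $\|\alpha\|_2\le M^2$ and $\alpha_i=r_i(\eta)^2\ge\delta^2$. By (10), these pairs $(\alpha,m)$ contradict Lemma 8 as $q\to\infty$.

**Step 2: for all $\eta$ and $R>0$, $\operatorname{av}\big(R\ell_i(\eta)-\ell_i(\eta')\big)_+\to0$ as $\eta'\to0$.**

Let $\operatorname{osc}_i(k)$ be the oscillation of $\partial_iS$ on the Hamming ball of radius $k$ about $\sigma$. If $\tau$ is $\sigma$ flipped on a set $\Lambda$, then
$$\partial_iS(\tau)=\sum_{I\subset\Lambda\setminus\{i\}}\partial_{I\cup\{i\}}S(\sigma)\prod_{l\in I}(-2\sigma_l).$$
By Cauchy–Schwarz, $\operatorname{osc}_i(k)^2\le C_k\sum_{I\ni i,\ 2\le|I|\le k+1}(\partial_IS(\sigma))^2$. So (9) gives $\operatorname{av}\operatorname{osc}_i(k)=0$ for each fixed $k$.

By (4),
$$\partial_iS(\tau)=\sum_jJ_{ij}\big(2\tau_j-\pi_{ij}(\tau)\big),\qquad\pi_{ij}(\tau)=\mathbb E_U\,\phi'\big(m_j(\tau)+J_{ij}(U_i-\tau_i)\big).$$
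Let $\tau_j^\pm=\pm\operatorname{sgn}J_{ij}$ for $j\in D_i(\eta)$, and let $\tau_j^\pm=\sigma_j$ otherwise. Then $\|m(\tau^+)-m(\tau^-)\|_2\le2M^2/\eta$. Use $|\phi'|\le\frac32$ for $j\in D_i(\eta')$, and $|\phi''|\le2$ with Cauchy–Schwarz for the other $j$. This gives
$$\operatorname{osc}_i(M^2/\eta^2)\ \ge\ \partial_iS(\tau^+)-\partial_iS(\tau^-)\ \ge\ 4\ell_i(\eta)-3\ell_i(\eta')-\frac{4M^2}\eta\,r_i(\eta').$$
By Step 1, the claim holds for $R=4/3$ and every $\eta$. If it holds for $R$, then it holds for $R^2$, because
$$\big(R^2\ell_i(\eta)-\ell_i(\eta'')\big)_+\le R\big(R\ell_i(\eta)-\ell_i(\eta')\big)_++\big(R\ell_i(\eta')-\ell_i(\eta'')\big)_+,$$
and we may let $\eta''\to0$ and then $\eta'\to0$. So it holds for all $R$.

**Step 3: $\|J\|_F^2=o(N)$.**

Fix $\eta$ and $L>0$. Put
$$d=\lceil M^2/\eta^2\rceil,\qquad L'=L+4M+M\sqrt d,\qquad R=2d^2L'.$$
Call $j$ *light* if $\ell_j(\eta)\ge\eta$ and $\ell_j(\eta')<R$. Call $i$ *exceptional* if $D_i(\eta)$ contains a light site. Apply Step 2 with the constant $(R+1)/\eta$. It shows that the upper limiting fraction of light sites tends to $0$ as $\eta'\to0$. The same is true of exceptional sites, since each site belongs to at most $d$ of the sets $D_i(\eta)$.

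Let $i$ be non-exceptional and $D=D_i(\eta)$. Each $j\in D$ has $\ell_j(\eta)\ge|J_{ij}|\ge\eta$, and hence $\ell_j(\eta')\ge R$. Put $\Lambda=\bigcup_{j\in D}D_j(\eta')$, so that $|\Lambda|\le dM^2/\eta'^2$. We construct a configuration $\tau$, equal to $\sigma$ outside $\Lambda$, such that
$$|m_j(\tau)|\ge L+4M\qquad\text{for all }j\in D. \tag{11}$$

Define a random $x\in[-1,1]^N$ by $x_l=d^{-1}\sum_{j\in D}U_j\operatorname{sgn}J_{jl}$ for $l\in\Lambda$, and $x_l=\sigma_l$ otherwise. For $j\in D$, the quantity $(Jx)_j$ is affine in $U_j$ with slope at least $R/d$. So $|(Jx)_j|\le L'$ has probability at most $1/(2d)$.

We can therefore fix $x$ with $|(Jx)_j|>L'$ for all $j\in D$. Round its coordinates independently to signs $\tau_l$ with means $x_l$. Then $\mathbb E\sum_{j\in D}(J(\tau-x))_j^2\le dM^2$, so some outcome satisfies (11).

For $l\ne i$, formula (4) gives
$$\partial_i\partial_lS(\tau)=2J_{il}-\sum_jJ_{ij}J_{lj}\,\mathbb E_U\,\phi''\big(m_j(\tau)+\Delta_j\big),\qquad|\Delta_j|\le4M.$$
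Splitting the sum according to whether $j\in D$, we obtain
$$2\max_l|J_{il}|\le\operatorname{osc}_i(|\Lambda|+1)+M^2\sup_{|y|\ge L}|\phi''(y)|+2Mr_i(\eta).$$
For exceptional $i$ we use $\max_l|J_{il}|\le M$. Take $\operatorname{av}$ and let $\eta'\to0$. Then let $L\to\infty$ and $\eta\to0$. This gives $\operatorname{av}\max_l|J_{il}|=0$. Since
$$\sum_lJ_{il}^2\le Mr_i(\eta)+\frac{M^2}\eta\max_l|J_{il}|,$$
Step 3 now follows from Step 1.

**Step 4: the contradiction.** By (3),
$$\sum_i\sigma_i\partial_iS=2\sigma^\top J\sigma-\sum_jm_j\phi'(m_j)+O(\|J\|_F^2)=2S+\sum_j\big(2\phi(m_j)-m_j\phi'(m_j)\big)+o(N).$$
For $y\ne0$,
$$2\phi(y)-y\phi'(y)=y\operatorname{sech}^2y\,(\sinh y\cosh y-y)>0.$$
By (8), the last sum over $j$ is at least $cN$. This contradicts (9). ∎

## 4. The variance does not degenerate

**Proposition 9.** *There is $c_0=c_0(M,a)>0$ such that $\mathbb P(\Gamma\le c_0N)\le CN^{-1/2}$.*

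*Proof.* Take $Y,y,\omega$ from Lemma 5 and $K,\varepsilon$ from Proposition 7. Set
$$\mathcal E_k=\sum_{|I|=k}\Big(\prod_{i\in I}\omega_i\Big)(\partial_IS)^2.$$
Outside an event of probability $Ce^{-cN}$, we have $\sigma\in\mathcal G$, $|S|\le\varepsilon N$ and $\|y\|_2\le C\sqrt N$. In that case at most $CN/L^2$ sites have $|y_i|>L$. By Lemma 6(a,b), the terms of Proposition 7 that involve such a site total at most $CN/L+CN/L^2$. Choose the constant $L$ so that this is at most $\varepsilon N/2$.

The remaining terms have weights $\prod\omega_i\ge\operatorname{sech}^{2K}L$. Using Cauchy–Schwarz on the first derivatives, we get $\sum_{k=1}^K\mathcal E_k\ge cN$. By Markov's inequality, outside a set of $Y$ of probability $Ce^{-cN}$,
$$\sum_{k=1}^K\mathbb E[\mathcal E_k\mid Y]\ge cN. \tag{12}$$

Given $Y$, expand $S$ in the orthonormal basis $\prod_{i\in I}(\sigma_i-\tanh y_i)/\sqrt{\omega_i}$. Let $\nu_l$ be the sum of the squared coefficients of degree $l$. Then
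$$\operatorname{Var}(S\mid Y)=\sum_{l\ge1}\nu_l,\qquad\mathbb E[\mathcal E_k\mid Y]=\sum_l\binom lk\nu_l.$$
For each $\delta>0$ there is $C_\delta$ such that $\sum_{k=1}^K\binom lk\le C_\delta+\delta\binom l{K+1}$ for all $l\ge1$. Also $\mathcal E_{K+1}\le CN$ by Lemma 6(b). So the left side of (12) is at most $C_\delta\operatorname{Var}(S\mid Y)+C\delta N$. Taking $\delta$ small, we find $c_0>0$ with
$$\mathbb P\big(\mathbb E[S^2\mid Y]<4c_0N\big)\le Ce^{-cN}. \tag{13}$$

Now let $g=\min\{1,(2-\Gamma/(c_0N))_+\}$. By Lemma 6(c), $\|\nabla g\|_2\le CN^{-1/2}$. By (1) and Lemma 6(a),
$$\Big|\sum_iv_iS(\sigma^i)\partial_ig\Big|\le C|S|+C.$$
Hence (2) and (7) give
$$\mathbb E[gS^2]=\mathbb E[g\Gamma]+\mathbb E\sum_iv_iS(\sigma^i)\partial_ig\le2c_0N\,\mathbb Eg+C\sqrt N.$$

In the other direction, put $\bar g=\mathbb E[g\mid Y]$. The Efron–Stein inequality, applied given $Y$, yields $\mathbb E(g-\bar g)^2\le C/N$. Since $\mathbb ES^4\le CN^2$, Cauchy–Schwarz and (13) give
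$$\mathbb E[gS^2]\ge\mathbb E[\bar gS^2]-C\sqrt N\ge4c_0N\,\mathbb Eg-C\sqrt N.$$
Together these imply $\mathbb Eg\le CN^{-1/2}$. Finally, $g=1$ on $\{\Gamma\le c_0N\}$. ∎

## 5. Proof of Theorem 1

Let $R=(\Gamma\vee c_0N)^{-1/2}$ and $W=RS$.

**Proposition 10.** *Let $G$ be a function of $\sigma$ with $|G|\le1$ and $\|\nabla G\|_2\le N^{-1/2}$. Then for every $x$,*
$$\big|\mathbb E\big[G\,(\mathbf 1\{W\le x\}-\Phi(x))\big]\big|\le CN^{-1/2}.$$

*Proof.* By Lemma 6, $c\le\sqrt NR\le C$ and $\|\nabla R\|_2+\|\nabla(GR)\|_2\le C/N$. Also
$$\partial_iW=R(\sigma^i)\,\partial_iS+S\,\partial_iR,\qquad\text{so}\qquad\|\nabla W\|_2\le C. \tag{14}$$
By (1) and (14),
$$R\sum_iv_i\partial_iW=R^2\Gamma+O\big((1+|S|)/N\big).$$
Proposition 9 and (7) then give
$$\mathbb E\Big|R\sum_iv_i\partial_iW-1\Big|\le CN^{-1/2}. \tag{15}$$

Stein's equation $f'(t)-tf(t)=\mathbf 1\{t\le x\}-\Phi(x)$ has an absolutely continuous solution with $|f|,|f'|\le1$ [14, Lemma 2.3]. The equation itself defines $f'(x)$. By (2) and (1),
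$$\mathbb E[GWf(W)]=\mathbb E\Big[GR\sum_iv_i\,\partial_i[f(W)]\Big]+O(N^{-1/2}). \tag{16}$$

Let $\chi=\mathbf 1\{W>x\}$, and note that $\partial_iW\,\partial_i\chi\ge0$. We have $|tf(t)-Wf(W)|\le(1+|W|)|t-W|$. Integrating Stein's equation between $W$ and $W(\sigma^i)$ therefore gives
$$\big|\partial_i[f(W)]-f'(W)\partial_iW\big|\le(1+|W|)(\partial_iW)^2+2\,\partial_iW\,\partial_i\chi.$$
The first error term contributes $O(N^{-1/2})$ to (16), by (14) and $\mathbb E|W|\le C$.

For the second error term we integrate by parts again, following the idea of [13]. Put $\langle y\rangle=\sqrt{1+y^2}$, so that $|v_i|\le\langle m_i\rangle w_i\le C$. The summands are nonnegative and $R\cdot R(\sigma^i)\le C/N$. Hence
$$
\begin{aligned}
R\sum_i|v_i|\,\partial_iW\,\partial_i\chi
&\le\frac CN\sum_i\langle m_i\rangle w_i\,\frac{\partial_iW}{R(\sigma^i)}\,\partial_i\chi\\
&\le\frac CN\sum_i\langle m_i\rangle w_i\,\partial_iS\,\partial_i\chi+O(|S|/N).
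\end{aligned}
$$
By (2), the last sum has expectation $\mathbb E[\chi X]$, where $X=\sum_j\langle m_j\rangle\xi_j\,\partial_jS$.

Apply Lemma 6(c) with $f_\pm(y)=\langle y\rangle(\pm1-\tanh y)$. It gives $\partial_iX=\langle m_i\rangle\partial_iS+e_i$ with $\|e\|_2\le C\sqrt N$. Since $\langle m_i\rangle^2w_i\le C$, another use of (2) gives
$$\mathbb EX^2=\mathbb E\sum_i\langle m_i\rangle w_i\,\partial_iS\,\partial_iX\le CN.$$
So the second error term also contributes $O(N^{-1/2})$.

Now (15) and (16) yield $\mathbb E[GWf(W)]=\mathbb E[Gf'(W)]+O(N^{-1/2})$, which is the claim. ∎

We now pass from $W$ to $T$. On $\mathcal G$, (8) gives $-\frac d{db}S_b=Q_b\ge cN$ for $b\in[\frac12,2]$. For such $b$, (3) gives $\|\nabla S_b\|_2+\|\nabla Q_b\|_2\le C\sqrt N$. Differentiating the definitions of $Q_b$ and $\Gamma_b$ then shows
$$\Big|\frac d{db}Q_b\Big|+\Big|\frac d{db}\Gamma_b\Big|\le CN.$$

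Let $\mathcal A=\mathcal G\cap\{\Gamma>c_0N\}\cap\{|S|\le\delta N\}$, with $\delta$ a small constant. Then $\mathbb P(\mathcal A^c)\le CN^{-1/2}$. On $\mathcal A$ we have $|\hat\beta-1|\le C|S|/N$. Consequently $Q_{\hat\beta}/Q$ and $\Gamma_{\hat\beta}/\Gamma$ are both $1+O(|S|/N)$. This proves the assertion about $\hat s$.

On $\mathcal A$ we also have $S=\int_1^{\hat\beta}Q_b\,db$, so $T=W(1+O(|S|/N))$. If $\delta$ is small enough, this gives
$$|T-W|\le\min\{|W|/2,\ CW^2/\sqrt N\}\qquad\text{on }\mathcal A.$$
Suppose that $\mathcal A$ holds and exactly one of $T\le x$ and $W\le x$ holds. Then $x$ lies between $T$ and $W$. It follows that $x\neq0$, $\frac12\le W/x\le2$ and $|W-x|\le Cx^2/\sqrt N$.

These conditions put $W$ in a fixed interval of Gaussian measure at most $Cx^2e^{-x^2/8}/\sqrt N\le C/\sqrt N$. Proposition 10 with $G=1$ completes the proof. ∎

## 6. Proof of Corollary 2

We continue to absorb $\beta$ into $J$. Undoing this multiplies the limit by $\beta$.

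**Part 1.** Let $\tilde s=\sqrt{(\Gamma/N)\vee c_0}\big/((Q/N)\vee c)$, where $Q\ge cN$ on $\mathcal G$. Section 5 shows that $\sqrt N(\hat\beta-1)=\tilde sW+o_P(1)$. Lemma 6 gives $\|\nabla\tilde s\|_2\le CN^{-1/2}$. So Proposition 10 applies to a small multiple of any bounded Lipschitz function of $\tilde s$. Hence, in every subsequential limit of $(\tilde s,W)$, the coordinates are independent and the second is standard normal.

**Part 2.** Here $J_{ij}=\beta g_{ij}/\sqrt N$, with $(g_{ij})_{i<j}$ independent standard Gaussians. Put $\mathcal I=\mathbb E[Xv(X)]$. It suffices to show that, for almost every disorder,
$$Q/N\to\mathcal I,\qquad\Gamma/N\to\mathcal I\,\big(2-\mathbb E\phi'(X)\big)\qquad\text{in probability}. \tag{17}$$

We use planting [16]. The planted law of $(J,\sigma)$ is their joint law reweighted by $e^{N\psi}/\mathbb Ee^{N\psi}$. Both $Q$ and $\Gamma$ are invariant under the sign changes $(J_{ij},\sigma_i)\mapsto(\tau_i\tau_jJ_{ij},\tau_i\sigma_i)$. So under the planted law we may take $\sigma=\mathbf 1$ and independent $J_{ij}\sim\mathcal N(\beta^2/N,\beta^2/N)$.

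*Planted means.* Clearly $\mathbb EQ/N\to\mathcal I$. Write $m_1=m_1'+J_{12}$ and $m_2=m_2'+J_{12}$, where $m_1',m_2',J_{12}$ are independent. Taylor's formula gives
$$v(m_1)\,\partial_1\phi(m_2)=\big(J_{12}v(m_1')+J_{12}^2v'(m_1')\big)\phi'(m_2')+O(|J_{12}|^3).$$
Therefore
$$\mathbb E\Gamma/N\to2\mathcal I-\beta^2\,\mathbb E[v(X)+v'(X)]\ \mathbb E\phi'(X).$$
Gaussian integration by parts gives $\beta^2\mathbb E[v(X)+v'(X)]=\mathcal I$. So the planted means converge to the limits in (17).

*Planted concentration.* On the convex set $\{\|J\|\le4\}$, differentiate with respect to $J$ in a direction $\Delta$ with $\|\Delta\|\le1$. Then $\|\dot m\|_2\le\sqrt N$, and the derivative of $\partial_i\phi(m_j)$ is
$$\dot m_j\,\partial_i\phi'(m_j)+\Delta_{ij}\phi'(m_j)+O(|\Delta_{ij}J_{ij}|).$$
By (3), $Q/N$ and $\Gamma/N$ are $C$-Lipschitz in operator norm on this set. So they are $CN^{-1/2}$-Lipschitz there in the underlying Gaussians.

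The complement of the set has probability at most $Ce^{-cN}$, and both functions are everywhere bounded by $C(1+\|J\|)^2$. Apply Gaussian concentration to Lipschitz extensions. It shows that the event $\mathcal B$ of a deviation larger than $\delta$ in (17) has planted probability at most $e^{-c_\delta N}$ for large $N$.

*Transfer.* We have shown $\mathbb E[e^{N\psi}\,\mathbb P(\mathcal B\mid J)]\le e^{N\beta^2/4-c_\delta N}$. For $\beta<1$, the SK free energy converges almost surely to $\beta^2/4$, by [15] and Gaussian concentration. By monotonicity in $\beta$, its lower limit at $\beta=1$ is at least $1/4$. Markov's inequality and Borel–Cantelli now give $\mathbb P(\mathcal B\mid J)\to0$ almost surely.

**Part 3.** Take three blocks of odd size $n$, with magnetizations $x_1,x_2,x_3$. For $i\ne j$, let $nJ_{ij}$ be the entry, indexed by the blocks of $i$ and $j$, of
$$\begin{pmatrix}\kappa&-\gamma&1/2\\-\gamma&\kappa&1/2\\1/2&1/2&0\end{pmatrix}.$$
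Here $\kappa$ is a large constant and $\gamma\in[0,\frac14]$.

Sum out the third block. For $x_1x_2>0$, the logarithm of the ratio of the probabilities of $(x_1,x_2)$ and $(x_1,-x_2)$ is
$$n\Big(\log\cosh\frac{x_1+x_2}2-\log\cosh\frac{x_1-x_2}2-2\gamma x_1x_2\Big).$$
This is nonnegative at $\gamma=0$ and nonpositive at $\gamma=\frac14$. By continuity, we can choose $\gamma=\gamma_n$ so that $\mathbb P(x_1x_2>0)=\frac12$.

Comparison with the all-plus configuration shows that (H) holds. It also shows that $|x_1|,|x_2|\ge1-6/\kappa$ with probability tending to one. On that event $|m_i|=\kappa+O(1)$ in the first two blocks, while $m_i=(x_1+x_2)/2$ in the third. Hence, with absolute implied constants,
$$Q/n=\operatorname{sech}^2(1)\,\mathbf 1\{x_1x_2>0\}+O(1/\kappa).$$

By (3), $\partial_iS=m_i+(J\xi)_i-(Jv)_i+O_\kappa(1/n)$. By Lemma 4, the block sums of $\xi$ are $O_P(\sqrt n)$. So $\Gamma=Q-v^\top Jv+o_P(N)$. Moreover, since $J$ vanishes within the third block,
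$$|v^\top Jv|\le\big\|(\sqrt{w_iw_j}\,J_{ij})_{ij}\big\|\,Q=O(\kappa e^{-\kappa})\,Q.$$
Thus $Q/3\le\Gamma\le2Q$ with probability tending to one.

It follows that $N\Gamma/Q^2$ is at most an absolute constant in one phase, and at least an absolute multiple of $\kappa$ in the other. For large $\kappa$, every limiting $s$ is therefore nonconstant. Then $\mathbb E(sZ)^4>3(\mathbb E(sZ)^2)^2$, so $sZ$ is not Gaussian. ∎

## 7. Proof of Theorem 3

Section 2.1 applies to $\mathbb P_\theta$, with $M^2$ in place of $M$. For $\vartheta=(\vartheta',\vartheta'')\in\mathbb R^{p_1}\times\mathbb R^{p_2}$, put $u(\vartheta)=J(\vartheta')\sigma+h(\vartheta'')$. Then $\|u(\vartheta)\|_2\le2M\sqrt N\|\vartheta\|_2$. The log-pseudolikelihood is the concave function
$$\mathcal L(\vartheta)=\sum_i\big(\sigma_iu_i(\vartheta)-\log(2\cosh u_i(\vartheta))\big).$$

**The gradient.** Fix a unit vector $e=(e',e'')$, and write $u=u(e)$ and $A=J(e')$. The derivative of $\mathcal L$ at $\theta$ in direction $e$ is $X=\sum_ju_j\xi_j$. By (1),
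$$\partial_iX=u_i+(A\xi)_i-\sum_j(u_j-2\sigma_iA_{ij})\,\partial_i\tanh m_j.$$
So (3) gives $\|\nabla X\|_2\le C\sqrt N$. Apply Lemma 4 on a $\frac12$-net of the unit sphere with at most $5^p$ points. With probability at least $1-2e^{-t}$,
$$\|\operatorname{grad}\mathcal L(\theta)\|_2\le C\sqrt{N(p+t)}. \tag{18}$$

**A lower bound on $u$.** We claim that for each unit vector $e$,
$$\mathbb P\big(\|u(e)\|_1\le cN\big)\le Ce^{-cN}. \tag{19}$$
If $\|e'\|_2\le\min\{\frac12,\frac a{4M}\}$, then $\|u\|_1\ge aN/2-aN/4$ deterministically.

Otherwise $\|A\|_F^2\ge cN$. Condition on a value of $Y$ in Lemma 5 with $\|y\|_2\le C\sqrt N$. The columns $j$ with $|y_j|>L$ contribute at most $CN/L^2$ to $\|A\|_F^2$. Taking $L$ large gives
$$\sum_i\operatorname{Var}(u_i\mid Y)=\sum_{i,j}A_{ij}^2\,\omega_j\ge cN.$$
Each $u_i$ has conditional fourth central moment at most $C$, because the rows of $A$ have norm at most $M$. Hölder's inequality gives
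$$\mathbb E[\,|u_i|\mid Y]\ge\tfrac12\,\mathbb E\big[\,|u_i-\mathbb E[u_i\mid Y]|\ \big|\ Y\big]\ge c\operatorname{Var}(u_i\mid Y)^{3/2}.$$
By Jensen's inequality, $\mathbb E[\|u\|_1\mid Y]\ge cN$.

Talagrand's inequality [17] states that a convex $\ell$-Lipschitz function of independent $[-1,1]$-valued variables deviates from its mean by more than $r$ with probability at most $Ce^{-cr^2/\ell^2}$. The function $\sigma\mapsto\|u\|_1$ is convex and $M\sqrt N$-Lipschitz. This proves (19).

The map $e\mapsto\|u(e)\|_1$ is $2MN$-Lipschitz. Take a union bound over a net with $C^p$ points. If $p/N$ is small enough, then with probability at least $1-Ce^{-cN}$,
$$\inf_{\|e\|_2=1}\|u(e)\|_1\ge cN. \tag{20}$$

**Curvature.** Suppose (20) holds. Let $\|\vartheta-\theta\|_2\le1$, and let $e$ be a unit vector. At most $CN/L^2$ sites have $|u_i(\vartheta)|>L$. These sites contribute at most $CN/L$ to $\|u(e)\|_1$. Take $L$ to be a large constant and apply Cauchy–Schwarz on the remaining sites. This gives
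$$-e^\top\operatorname{Hess}\mathcal L(\vartheta)\,e=\sum_iu_i(e)^2\operatorname{sech}^2u_i(\vartheta)\ge cN.$$

Together with (18), this shows that $\mathcal L<\mathcal L(\theta)$ on the sphere of radius $C\sqrt{(p+t)/N}\le1$ about $\theta$. By (20), $\mathcal L$ is strictly concave on $\mathbb R^p$. So it has a unique maximizer, which lies inside that sphere. Since $t\le cN$, the total failure probability is at most $Ce^{-t}$. ∎
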